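\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\sw}{\mathsf{r}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Tbar}{\overline{T}{}^*}
\newcommand{\ep}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Invertibility of the time-dependent Schr\"odinger operator]
{A global multiplier proof of invertibility for the time-dependent
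Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=D_t+\Delta_{g(t)}+V$ on $\RR^{n+1}$, where the metrics $g(t)$ are
nontrapping and $P$ is the free Schr\"odinger operator outside a compact subset
of spacetime. Gell-Redman, Gomes and Hassell proved that $P$ is invertible
between certain parabolic Sobolev spaces with variable decay order. We give a
short proof of their theorem, for all of their orders. One multiplier, obtained
by averaging along the Hamilton flow, replaces the elliptic, propagation and
radial point estimates. A viscosity term then reduces the removal of the compact
error to the $L^2$ energy inequality. The only tool taken from microlocal
analysis is the basic Weyl calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}
This article concerns the global solvability of
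\begin{equation}\label{eq:P}
Pu:=\big(D_t+\Delta_{g(t)}+V(z,t)\big)u=f,\qquad (z,t)\in\RR^n\times\RR,
\end{equation}
where $D_t=-i\partial_t$ and $\Delta_{g(t)}$ is the nonnegative Laplacian. The
coefficients are smooth, $V$ may be complex, and we suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
g_{jk}-\delta_{jk}\text{ and }V\text{ have compact support in }\RR^{n+1},\\
\text{for each $t$, every geodesic of $g(t)$ escapes to infinity in both
directions.}
\end{gathered}
\end{equation}

We first recall the setting of \cite{GGH}. Write $Z=(z,t)$, let
$\Phi=(\zeta,\tau)$ be the dual variable, and put
\[
x=(1+|Z|^2)^{1/2},\qquad \lambda=(1+|\zeta|^4+\tau^2)^{1/4},\qquad
p=\tau+g^{jk}(Z)\zeta_j\zeta_k,\qquad \hat p=p/\lambda^2 .
\]
The functions
\begin{equation}\label{eq:coords}
(1/x,\ Z/x)\quad\text{and}\quad(1/\lambda,\ \zeta/\lambda,\ \tau/\lambda^2)
\end{equation}
embed $T^*\RR^{n+1}$ as the interior of a product $\Tbar$ of two closed
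half-spheres, the second one parabolic. This is a compact manifold with corners.
Its faces are spacetime infinity, $\{1/x=0\}$, and fibre infinity,
$\{1/\lambda=0\}$. Both $\hat p$ and the rescaled Hamilton vector field
$\HH=(x/\lambda)H_p$ are smooth on $\Tbar$. The characteristic variety and the
radial sets are
\begin{equation}\label{eq:radial}
\Sigma=\{\hat p=0\}\cap\partial\Tbar,\qquad
\SR_\pm=\Sigma\cap\{Z/x=\pm\nu/|\nu|\},\qquad \nu=(2\zeta,1)/\lambda .
\end{equation}
Thus $\SR_\pm$ lies at spacetime infinity, and at finite frequency it is given
there by $z/t=2\zeta$, $\tau=-|\zeta|^2$, $\pm t>0$.

A variable order is a real function $\sw\in C^\infty(\Tbar)$, that is, a real
classical symbol of order $(0,0)$. For $s\in\RR$, and a constant
$l\le\min\sw$, let
\begin{equation}\label{eq:sob}
H^{s,\sw}_{\mathrm{par}}=\{u\in\Sch'(\RR^{n+1}) :
\Op(\lambda^sx^l)u\in L^2,\ \Op(\lambda^sx^{\sw})u\in L^2\},
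\end{equation}
where $\Op$ is left quantization. Set
\[
\SY^{s,\sw}=H^{s,\sw}_{\mathrm{par}},\qquad
\SX^{s,\sw}=\{u\in\SY^{s,\sw} : Pu\in\SY^{s-1,\sw+1}\},
\]
the latter with the graph norm. We consider orders $\sw_+$ and
$\sw_-=-1-\sw_+$ such that
\begin{equation}\label{eq:orders}
\sw_+<-\tfrac12\text{ on }\SR_+,\qquad \sw_+>-\tfrac12\text{ on }\SR_-,\qquad
\HH\sw_+\le0\text{ on }\Sigma\cap\{1/x=0\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{GGH}}]\label{thm:main}
Assume \eqref{eq:hyp} and \eqref{eq:orders}. For every $s\in\RR$ and for both
signs,
\[
P:\SX^{s,\sw_\pm}\longrightarrow\SY^{s-1,\sw_\pm+1}
\]
is an isomorphism.
\end{theorem}

Every order allowed by conditions (i)--(iii) of \cite[Section 5.2]{GGH}
satisfies \eqref{eq:orders}. Those conditions also ask that $\sw_+$ be constant
near each radial set, which we do not need. The proof identifies the inverses
$P_\pm^{-1}$ as the forward and backward propagators.

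\begin{corollary}\label{cor:causal}
The distribution $P_\pm^{-1}f$ does not depend on the choice of $s$ and
$\sw_\pm$ for which it is defined. If $f\in\Sch$ is supported in
$\{\pm(t-t_0)\ge0\}$, then so is $P_\pm^{-1}f$.
\end{corollary}

\subsection{The multiplier}
The logarithm of the natural weight for the problem is
$(s-\frac12)\log\lambda+(\sw_++\frac12)\log x$. The threshold conditions in
\eqref{eq:orders} make it decrease along the flow at both radial sets. Every
trajectory in $\Sigma$ ends at a radial set, so a bounded correction, given by a
time average, produces a function $\psi$ that decreases on the whole of
$\Sigma$. We pair the equation with an operator whose symbol has real part
$e^{2\psi}$ and imaginary part a multiple of $p$. The imaginary part supplies
the positivity off $\Sigma$. This gives the global estimate, with a compact
error, in one computation.

The same computation applies uniformly to $P-i\ep(1+\Delta_0)$, where $\Delta_0$
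is the flat Laplacian in $z$. For $\ep>0$ this operator is globally elliptic, so
its null solutions are Schwartz functions, and these vanish by the energy
inequality. A duality argument then removes the compact error. All commutator
calculations are made on Schwartz functions.

\subsection{Relation to previous literature}
The theorem, the spaces and the description of the flow are due to Gell-Redman,
Gomes and Hassell \cite{GGH}, who build on Lascar \cite{Lascar}, Melrose
\cite{Melrose} and Vasy \cite{Vasy13}. Their proof joins an elliptic estimate, a
propagation estimate and two radial point estimates by a microlocal partition of
unity, and deduces the Fredholm property. To show that the kernel is trivial
they propagate module regularity, apply stationary phase, and finish with the
energy inequality. We keep this last step and none of the others. The notes of
Hassell, Jia and Sussman \cite{HJS} give a recent account of the Fredholm
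method, including the Schr\"odinger operator and a variant that avoids variable
orders. The framework is used further in \cite{HJ}, and a physical space
approach to the related question of long time asymptotics appears in \cite{OPT}.
We know of no earlier proof of Theorem~\ref{thm:main} that does without the
separate microlocal estimates. Those estimates, and the results of \cite{GGH} on
module regularity and the scattering map, are not reproved here.

The devices we combine all have precedents. The closest is the work of Faure and
Sj\"ostrand \cite{FS} on Anosov flows, where variable order spaces are treated
with a global escape function built by averaging. Replacing a function by its
time average, modulo a derivative along the flow, is standard; it is used at
radial sets in \cite[Appendix E]{DZbook}. Escape functions for nontrapping
Schr\"odinger equations go back to \cite{CKS,Doi}. Correcting a commutant by a
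multiple of $p$ is familiar from local energy estimates, as in \cite{MST}. That
an absorbing term has a favourable sign in a commutator estimate is the basis of
limiting absorption arguments such as \cite{Vasy20}. Estimates uniform in a
second order viscosity term appear in \cite{DZ15,FW}.

\subsection{Structure of the paper}
Section~\ref{sec:calc} states the facts we quote from the Weyl calculus and
checks that they apply. Section~\ref{sec:geom} constructs $\psi$.
Section~\ref{sec:est} proves the global estimate, and Section~\ref{sec:solv}
deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:causal}. No result of
\cite{GGH} is used.

\section{Parabolic symbols and Sobolev spaces}\label{sec:calc}

\subsection{Symbol classes}
Call $x\partial_{Z_j}$, $\lambda\partial_{\zeta_j}$ and $\lambda^2\partial_\tau$
the \emph{basic} vector fields. They map each of the functions
\eqref{eq:coords}, and also $\log x$ and $\log\lambda$, to a polynomial in the
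functions \eqref{eq:coords}. Hence they are smooth on $\Tbar$ and tangent to
both faces.

Put $\ell=1+\log x$. By a \emph{weight} we mean a positive function $M$
comparable to $\lambda^sx^{\sw}\ell^k$, for some $s,k\in\RR$ and some variable
order $\sw$. We use the metric
\[
G=x^{1/4}\big(x^{-2}|dZ|^2+\lambda^{-2}|d\Phi|^2\big).
\]
Its symplectic dual is $G^\sigma=h^{-2}G$, where
\[
h=x^{-3/4}\lambda^{-1}\le1 .
\]
The corresponding symbol class $S(M)$ is defined by the bounds
\[
|\partial_Z^\alpha\partial_\Phi^\beta a|\le
C_{\alpha\beta}\,M\,x^{(|\alpha|+|\beta|)/8}\,x^{-|\alpha|}\lambda^{-|\beta|}.
\]
The factor $x^{1/8}$ is there to absorb logarithms. Indeed, $a\in S(M)$ as soon
as its $k$-fold basic derivatives are $O(\ell^{2k}M)$ for all $k\ge0$. In
particular $C^\infty(\Tbar)\subset S(1)$, and
$M=\lambda^sx^{\sw}\ell^k$ belongs to $S(M)$.

\begin{lemma}
The metric $G$ is slowly varying and $\sigma$-temperate, and every weight is
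$G$-continuous and $\sigma,G$-temperate, in the sense of
\cite[\S\S18.4--18.5]{Ho3}.
\end{lemma}

\begin{proof}
We must compare the values of $x$, $\lambda$ and $x^{\sw}$ at two points $X,Y$
of phase space. The functions $x$ and $\lambda$ are Lipschitz in $Z$ and $\Phi$
respectively, and $d(\sw\log x)$ has $G$-length $O(\ell x^{-1/8})=O(1)$. So for
some small $c>0$ the ratios of these values are bounded when $G_X(X-Y)\le c$.
Otherwise $d=G^\sigma_X(X-Y)$ satisfies $d\ge c\,h(X)^{-2}$ and
$|X-Y|^2\le x(X)^{1/4}d$. Then $x$ and $\lambda$ are bounded at both points by a
power of $1+d$, and so are all the ratios and their reciprocals.
\end{proof}

\subsection{Composition, Sobolev spaces and ellipticity}
Write $a^w$ for Weyl quantization, and
$\{a,b\}=H_ab=\partial_\Phi a\cdot\partial_Zb-\partial_Za\cdot\partial_\Phi b$.
By the lemma, and because $G$ is invariant under $d\Phi\mapsto-d\Phi$, the
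following standard facts apply. For (W1) see \cite[\S\S18.5--18.6]{Ho3}; for
(W2) see in addition \cite{BC} or \cite[\S2.6]{Lerner}. All bounds are uniform
over bounded sets of symbols.

\begin{itemize}
\item[(W1)] Let $a\in S(M_1)$ and $b\in S(M_2)$. Then $a^w$ acts on $\Sch$ and
$\Sch'$, its adjoint is $\bar a^w$, and $\Op(a)-a^w\in S(M_1h)^w$. Moreover
$\{a,b\}\in S(M_1M_2h)$, and $a^wb^w=(a\#b)^w$ with
\[
a\#b-ab-\tfrac1{2i}\{a,b\}\in S(M_1M_2h^2).
\]
\item[(W2)] Each weight determines a Hilbert space $\SH(M)\subset\Sch'$, with
norm $\|\cdot\|_M$, in which $\Sch$ is dense. We have $\SH(1)=L^2$, and the
$L^2$ pairing identifies the dual of $\SH(M)$ with $\SH(1/M)$. If $a\in S(M_1)$,
then $a^w:\SH(M)\to\SH(M/M_1)$ is bounded. If $M_2\le CM_1$, then
$\SH(M_1)\subset\SH(M_2)$, and the inclusion is compact if $M_2/M_1\to0$ at
infinity.
\end{itemize}
In particular $\bigcap_M\SH(M)=\Sch$, and
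$|\ang{a^wu,u}|\le C\|u\|_M^2$ for $a\in S(M^2)$.

\begin{lemma}\label{lem:ell}
Let $B\in b^w+S(Mh)^w$, where $b\in S(M)$ and $|b|\ge cM$ for some $c>0$. If
$u\in\SH(M_0)$ and $Bu\in\SH(M_1)$, then $u\in\SH(MM_1)$ and
\[
\|u\|_{MM_1}\le C\big(\|Bu\|_{M_1}+\|u\|_{M_0}\big).
\]
\end{lemma}

\begin{proof}
By (W1), $(1/b)^wB=\Id-R$ with $R\in S(h)^w$. Thus
$u=\sum_{j<k}R^j(1/b)^wBu+R^ku$. For large $k$, $R^k$ maps $\SH(M_0)$ into
$\SH(MM_1)$.
\end{proof}

For constant $l$, the operator $\Op(\lambda^sx^l)=x^l\lambda(D)^s$ has the
inverse $\lambda(D)^{-s}x^{-l}$ in the calculus. So the first condition in
\eqref{eq:sob} says that $u\in\SH(\lambda^sx^l)$. Lemma~\ref{lem:ell}, with
$B=\Op(\lambda^sx^{\sw})$ and $M_1=1$, now gives
\begin{equation}\label{eq:same}
H^{s,\sw}_{\mathrm{par}}=\SH(\lambda^sx^{\sw}),\quad
\text{with equivalent norms.}
\end{equation}

\section{Geometry of the Hamilton flow}\label{sec:geom}

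\subsection{Characteristic variety and radial sets}
The vector field $\HH=(x/\lambda)H_p$ is a combination of the basic vector
fields, with coefficients $\partial_\zeta p/\lambda$, $1/\lambda$,
$-x\partial_zp/\lambda^2$ and $-x\partial_tp/\lambda^3$. These are smooth on
$\Tbar$. So $\HH$ has a smooth flow $e^{\sigma\HH}$ on $\Tbar$, defined for all
$\sigma\in\RR$, which preserves each face and its complement. The flow also
preserves $\Sigma$, because $\HH\hat p=-2\hat p\,\HH\log\lambda$.

The vector $\nu$ in \eqref{eq:radial} does not vanish on $\Sigma$, since $\nu=0$
forces $|\hat p|=|\tau|/\lambda^2=1$. Outside the support of
$g_{jk}-\delta_{jk}$ we have $\HH=x\,\nu\cdot\partial_Z$. There the fibre
variables are constant along the flow, and $\theta=\nu\cdot Z/x$ satisfies
\begin{equation}\label{eq:flat}
\HH\log\lambda=0,\qquad\HH\log x=\theta,\qquad\HH\theta=|\nu|^2-\theta^2 .
\end{equation}

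\begin{lemma}\label{lem:flow}
As $\sigma\to+\infty$, every trajectory in $\Sigma$ converges to a point of
$\SR=\SR_+\cup\SR_-$.
\end{lemma}

\begin{proof}
A trajectory in $\Sigma$ on which $x$ is finite lies at fibre infinity. There
$\HH t=x/\lambda=0$, and $(z,\zeta/|\zeta|_g)$ follows a geodesic of $g(t)$ with
speed $2x|\zeta|_g/\lambda$. This speed is bounded below, because $\nu\ne0$ on
the compact set $\Sigma$. By \eqref{eq:hyp}, $|z|\to\infty$.

Thus every trajectory in $\Sigma$ eventually stays in the region where
\eqref{eq:flat} holds and $\nu$ is constant. Since $|\theta|\le|\nu|$, the last
equation in \eqref{eq:flat} shows that $\theta$ tends to $|\nu|$ or to $-|\nu|$.
As $|Z/x|\le1$, it follows that $Z/x\to\pm\nu/|\nu|$.
\end{proof}

\subsection{The escape function}
\begin{lemma}\label{lem:average}
If $F\in C^\infty(\Tbar)$ is negative on $\SR$, then there is a real
$\phi\in C^\infty(\Tbar)$ with $F+\HH\phi<0$ on $\Sigma$.
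\end{lemma}

\begin{proof}
For $T>0$ let
$\phi=\int_0^T(1-\sigma/T)\,F\circ e^{\sigma\HH}\,d\sigma$. Integration by parts
gives
\[
F+\HH\phi=I_T/T,\qquad I_T=\int_0^TF\circ e^{\sigma\HH}\,d\sigma .
\]
By Lemma~\ref{lem:flow}, $I_T(y)\to-\infty$ as $T\to\infty$ for each
$y\in\Sigma$. By compactness there is $T_*$ such that each $y\in\Sigma$ has a
time $T_y\in(0,T_*]$, taken from a fixed finite set, with $I_{T_y}(y)<-1$. Cut a
trajectory of length $T$ into successive pieces of this kind and a remainder
shorter than $T_*$. This gives
$I_T\le-\lfloor T/T_*\rfloor+T_*\max|F|$ on $\Sigma$, which is negative for
large $T$.
\end{proof}

From now on we fix $s$ and an order $\sw=\sw_+$ satisfying \eqref{eq:orders}.

\begin{proposition}\label{prop:escape}
There are a real $\phi\in C^\infty(\Tbar)$ and constants $c,K>0$ such that
\[
\psi=(s-\tfrac12)\log\lambda+(\sw+\tfrac12)\log x+\phi
\]
satisfies, everywhere on $T^*\RR^{n+1}$,
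\begin{equation}\label{eq:escape}
b:=-\HH\psi+K\ell^2\hat p^2+K(x\lambda)^{-1}-c\ \ge\ c .
\end{equation}
Moreover $\sqrt b\in S(\ell)$.
\end{proposition}

\begin{proof}
We have $\HH\psi=F_0+(\log x)\HH\sw+\HH\phi$, where
\[
F_0=(s-\tfrac12)\HH\log\lambda+(\sw+\tfrac12)\HH\log x\in C^\infty(\Tbar).
\]
By \eqref{eq:flat} and \eqref{eq:orders}, $F_0=\pm(\sw+\frac12)|\nu|<0$ on
$\SR_\pm$. Choose $\eta>0$ with $F_0+\eta<0$ on $\SR$.

The vector field $\lambda^2\partial_\tau$ is tangent to both faces, and
$\lambda^2\partial_\tau\hat p=1$ where $\hat p=0$. So near any point of
$\{\hat p=1/x=0\}$, the function $\hat p$ and the boundary defining functions
are part of a coordinate system. Since $\HH\sw\le0$ on that set, the mean value
theorem and compactness give $\HH\sw\le C(|\hat p|+1/x)$ on $\Tbar$. Therefore
\[
(\log x)\HH\sw\le C\ell\,(|\hat p|+1/x)\le\eta+C_\eta(\ell^2\hat p^2+1/x).
\]

Apply Lemma~\ref{lem:average} to $F=F_0+\eta+C_\eta/x$, which is negative on
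$\SR$ because $1/x=0$ there. We obtain $\phi$ with
$\HH\psi\le F+\HH\phi+C_\eta\ell^2\hat p^2$ and $F+\HH\phi<0$ on $\Sigma$. Now
$\Sigma$ is the zero set of the nonnegative continuous function
$\hat p^2+(x\lambda)^{-1}$ on the compact space $\Tbar$. Hence, for suitable
$c,K'>0$,
\[
F+\HH\phi\le-2c+K'\big(\hat p^2+(x\lambda)^{-1}\big)\quad\text{on }\Tbar .
\]
This is \eqref{eq:escape} with $K=K'+C_\eta$.

Finally, $b$ and all its basic derivatives are $O(\ell^2)$, and $b\ge c$. So
$\sqrt b=O(\ell)$, and its $k$-fold basic derivatives are $O(\ell^{2k})$ for
$k\ge1$.
\end{proof}

\section{Global estimates}\label{sec:est}

\subsection{The viscous operators}
Let $\mu=(\det g)^{1/4}$. Multiplication by $\mu$ is an automorphism of every
$\SH(M)$, and $\mu P\mu^{-1}$ differs from $D_t+D_jg^{jk}D_k$, and hence from
$p^w$, by a potential in $C_c^\infty(\RR^{n+1})$. After renaming $V$, we may
therefore assume that
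\begin{equation}\label{eq:normal}
P=p^w+V,\qquad V\in C_c^\infty(\RR^{n+1};\mathbb C).
\end{equation}
The adjoint $P^*=p^w+\overline V$, taken with respect to $dz\,dt$, has the same
form. Let $q=1+|\zeta|^2$, and for $0\le\ep\le1$ put
\[
L_+=P-i\ep q^w,\qquad L_-=L_+^*=P^*+i\ep q^w .
\]
Throughout this section, constants denoted $C$ are independent of $\ep$.

\begin{lemma}\label{lem:energy}
\textup{(i)} For $u\in\Sch$ and $0\le\ep\le1$,
\begin{equation}\label{eq:energy}
\|u(t)\|_{L^2(\RR^n)}\le
C\int_{\pm(t-t')>0}\|(L_\pm u)(t')\|_{L^2(\RR^n)}\,dt' .
\end{equation}
Consequently $\|u\|_{1/x}\le C\|L_\pm u\|_{x}$.

\textup{(ii)} Let $\ep>0$. If $u\in\SH(M)$ and $L_\pm u\in\Sch$, then
$u\in\Sch$. The space $L_\pm\Sch$ is dense in every $\SH(M)$.
\end{lemma}

\begin{proof}
(i) On each time slice, $p^w-D_t$ is symmetric and $q^w$ is positive. So, with
norms in $L^2(\RR^n)$,
\[
\pm\frac{d}{dt}\|u(t)\|^2\le
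2\|(L_\pm u)(t)\|\,\|u(t)\|+2\sup_z|V(z,t)|\,\|u(t)\|^2 .
\]
Gr\"onwall's inequality, applied from $t=\mp\infty$, gives \eqref{eq:energy}.
The second claim follows by Cauchy--Schwarz, since $x^2\ge1+t^2$.

(ii) We have $|p\mp i\ep q|\ge c_\ep\lambda^2$ with $c_\ep>0$, so the first
claim follows from Lemma~\ref{lem:ell}. If $u\in\SH(1/M)$ annihilates
$L_\pm\Sch$, then $L_\mp u=0$. Hence $u\in\Sch$, and $u=0$ by (i).
\end{proof}

\subsection{The multiplier estimate}
With $\psi$ as in Proposition~\ref{prop:escape}, define the weights
\[
m_\pm=e^{\pm\psi}(\lambda/x)^{1/2},\qquad
\check m_\pm=x^{-1/4}\lambda^{-1/2}\,m_\pm .
\]
By \eqref{eq:same},
\begin{equation}\label{eq:dictionary}
\begin{aligned}
\SH(m_+)&=\SY^{s,\sw_+},&\qquad \SH(1/m_-)&=\SY^{s-1,\sw_++1},\\
\SH(m_-)&=\SY^{1-s,\sw_-},&\qquad \SH(1/m_+)&=\SY^{-s,\sw_-+1}.
\end{aligned}
\end{equation}
The single function $\psi$ will therefore serve for both $P$ and $P^*$.

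\begin{proposition}\label{prop:multiplier}
For $u\in\Sch$ and $0\le\ep\le1$,
\begin{equation}\label{eq:multiplier}
\|u\|_{m_\pm}\le C\big(\|L_\pm u\|_{1/m_\mp}+\|u\|_{\check m_\pm}\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix the sign, and write $m=m_\pm$ and $\check m=\check m_\pm$. The multiplier is
\[
A=(a\pm i\tilde a)^w,\qquad
a=e^{\pm2\psi}=\frac x\lambda\,m^2=\frac{m_\pm}{m_\mp},\qquad
\tilde a=K\ell^2\lambda^{-2}\hat p\,m^2 .
\]
Since $\tilde a\in S(\ell^2\lambda^{-2}m^2)\subset S(a)$, the operator $A$ maps
$\SH(m_\pm)$ to $\SH(m_\mp)$. Thus
\begin{equation}\label{eq:upper}
|\ang{L_\pm u,Au}|\le C\|L_\pm u\|_{1/m_\mp}\|u\|_m .
\end{equation}

We compute the Weyl symbol of $A^*L_\pm$ modulo $S(\check m^2)$, noting that
\[
a\lambda^2h^2=\check m^2,\qquad \ell^2hm^2\le C\check m^2,\qquad
ax^{-2}=(x\lambda)^{-1}m^2\le\check m^2 .
\]
These three relations dispose, in turn, of the remainder in (W1), of the bracket
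$\{\tilde a,p\mp i\ep q\}$, and of the potential, which lies in $S(x^{-2})$.
What remains is
\[
(a\mp i\tilde a)(p\mp i\ep q)+\tfrac1{2i}\{a,p\mp i\ep q\}.
\]
As $\frac12H_pa=\pm m^2\HH\psi$, the imaginary part of this symbol, multiplied
by $\mp1$, is
\[
\ep qa+\tilde ap-m^2\HH\psi=\ep qa+m^2\big(K\ell^2\hat p^2-\HH\psi\big).
\]
By \eqref{eq:escape} this agrees, modulo $S(\check m^2)$, with the sum of
squares
\[
c\,m^2+(m\sqrt b)^2+\ep(\sqrt a)^2+\ep\sum_{j=1}^n(\zeta_j\sqrt a)^2 .
\]
Each of the symbols $f=m,\ m\sqrt b,\ \sqrt a,\ \zeta_j\sqrt a$ is real and lies
in $S(\lambda\sqrt a)$. Since $\{f,f\}=0$, (W1) gives
$f\#f-f^2\in S(a\lambda^2h^2)=S(\check m^2)$, and so
\[
\ang{(f^2)^wu,u}=\|f^wu\|_{L^2}^2+O(\|u\|^2_{\check m}).
\]
Keeping only the first square, we find
\[
\mp\Im\ang{L_\pm u,Au}\ge c\,\|m^wu\|_{L^2}^2-C\|u\|_{\check m}^2 .
\]
Lemma~\ref{lem:ell} gives $\|u\|_m\le C(\|m^wu\|_{L^2}+\|u\|_{\check m})$.
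Together with \eqref{eq:upper}, this proves \eqref{eq:multiplier}.
\end{proof}

\subsection{Removal of the error term}
\begin{proposition}\label{prop:exact}
For $u\in\Sch$ and $0\le\ep\le1$,
\begin{equation}\label{eq:exact}
\|u\|_{m_\pm}\le C\|L_\pm u\|_{1/m_\mp}.
\end{equation}
\end{proposition}

\begin{proof}
Let $E=(x\lambda)^N$, with $N\ge1$ so large that $1/E\le C\check m_\pm$ for both
signs. Then also $1/m_\pm\le CE$. The inclusion
$\SH(m_\pm)\subset\SH(\check m_\pm)$ is compact, so for every $\eta>0$ we have
$\|u\|_{\check m_\pm}\le\eta\|u\|_{m_\pm}+C_\eta\|u\|_{1/E}$. Thus
\eqref{eq:multiplier} improves to
\begin{equation}\label{eq:weak}
\|u\|_{m_\pm}\le C\big(\|L_\pm u\|_{1/m_\mp}+\|u\|_{1/E}\big).
\end{equation}
Apply this with the opposite sign to $v\in\Sch$, and bound the last term by
Lemma~\ref{lem:energy}(i). The result is $\|v\|_{m_\mp}\le C\|L_\mp v\|_E$.
Hence
\[
|\ang{u,L_\mp v}|=|\ang{L_\pm u,v}|\le
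C\|L_\pm u\|_{1/m_\mp}\|L_\mp v\|_E .
\]
For $\ep>0$ the functions $L_\mp v$ are dense in $\SH(E)$, by
Lemma~\ref{lem:energy}(ii). Therefore
$\|u\|_{1/E}\le C\|L_\pm u\|_{1/m_\mp}$, with $C$ independent of $\ep$.
Inserting this in \eqref{eq:weak} proves \eqref{eq:exact} for $\ep>0$. For
$\ep=0$, keep $u\in\Sch$ fixed and let $\ep\to0$.
\end{proof}

\section{Solvability of the equation}\label{sec:solv}

\subsection{Invertibility}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\SH(1/m_\mp)$ and $0\le\ep\le1$. By \eqref{eq:exact},
\[
|\ang{f,v}|\le C\|f\|_{1/m_\mp}\|L_\mp v\|_{1/m_\pm},\qquad v\in\Sch .
\]
The Hahn--Banach theorem gives $u$ with $\ang{u,L_\mp v}=\ang{f,v}$ for all
$v\in\Sch$, and more precisely
\begin{equation}\label{eq:solve}
u\in\SH(m_\pm),\qquad L_\pm u=f,\qquad\|u\|_{m_\pm}\le C\|f\|_{1/m_\mp}.
\end{equation}

Now take $\ep=0$. To prove uniqueness, choose $\chi\in C_c^\infty(\RR)$ equal to
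$1$ near $0$, and let $j_\eta=\chi(\eta x\lambda)$ and $J_\eta=j_\eta^w$ for
$0<\eta\le1$. Each $J_\eta$ maps $\Sch'$ to $\Sch$. The symbols $j_\eta$ and
$\HH j_\eta$ are bounded in $S(1)$, and $(1-j_\eta)/\eta$ is bounded in
$S(x\lambda)$. So $J_\eta\to\Id$ strongly on every $\SH(M)$ as $\eta\to0$.

By (W1), the symbol of $[L_\pm,J_\eta]$ is $-i(\lambda/x)\HH j_\eta$ plus a term
bounded in $S(\lambda^2h^2)=S(x^{-3/2})$. It is therefore bounded in
$S(\lambda/x)=S(m_+m_-)$, and the operators
\[
[L_\pm,J_\eta]:\SH(m_\pm)\to\SH(1/m_\mp)
\]
are uniformly bounded. They tend to zero on the dense subspace $\Sch$, and hence
strongly. If $u\in\SH(m_\pm)$ and $L_\pm u=0$, then \eqref{eq:exact} gives
\[
\|u\|_{m_\pm}=\lim_{\eta\to0}\|J_\eta u\|_{m_\pm}\le
C\lim_{\eta\to0}\|[L_\pm,J_\eta]u\|_{1/m_\mp}=0 .
\]

In view of \eqref{eq:dictionary}, we have proved the theorem for $P$ with the
orders $(s,\sw_+)$, and for $P^*$ with the orders $(1-s,\sw_-)$. The class
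\eqref{eq:normal} is closed under adjoints and $s$ is arbitrary. Replacing
$(P,s)$ by $(P^*,1-s)$ gives the theorem for $P$ with the orders $(s,\sw_-)$.
\end{proof}

\subsection{The forward and backward propagators}
\begin{proof}[Proof of Corollary~\ref{cor:causal}]
We treat the sign $+$; the other is the same. Let $(s,\sw)$ and $(s',\sw')$ be
two choices of orders, and put
\[
\sw''=-k^{-1}\log\big(e^{-k\sw}+e^{-k\sw'}\big),\qquad k>0 .
\]
Then $0\le\min(\sw,\sw')-\sw''\le k^{-1}\log2$, and $\HH\sw''$ is a convex
combination of $\HH\sw$ and $\HH\sw'$. So $\sw''$ satisfies \eqref{eq:orders}
for large $k$. Both solutions lie in $\SX^{\min(s,s'),\sw''}$, on which $P$ is
injective, so they coincide.

Let $f\in\Sch$ vanish for $t<t_0$. For $\ep>0$, let $u_\ep$ be given by
\eqref{eq:solve}. It is a Schwartz function by Lemma~\ref{lem:energy}(ii), and
it vanishes for $t<t_0$ by \eqref{eq:energy}. The family $u_\ep$ is bounded in
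$\SH(m_+)$, so it has a weak limit $u$ along a sequence $\ep\to0$. Then $Pu=f$,
so $u=P_+^{-1}f$, and $u$ vanishes for $t<t_0$.
\end{proof}

\end{document}
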